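\documentclass[prd,aps,eqsecnum,amssymb,amsmath,nofootinbib,12pt]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\begin{document}

\title{Radiation Reaction in Schwarzschild Spacetime: Large-Order Behavior and
Radius of Convergence of the Hadamard-WKB Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hadamard-WKB method of Anderson and Hu expands the tail $v(x,x')$ of the
retarded Green's function of a massless scalar field in powers of $(t-t')^2$,
$\cos\gamma-1$ and $r-r'$. In Schwarzschild spacetime the expansion has been
carried to finite order, and its radius of convergence has been estimated
numerically. Here the coefficients are derived analytically at large order in
$t-t'$, for each fixed order in the other two variables and for every $r$ with
$r_*=r+2M\log(r/2M-1)>0$, i.e., outside $r\approx2.557M$. For points
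separated in time the radius of convergence is proved to be exactly
$2(r_*^2+4\pi^2M^2)^{1/2}$. It is set by an inverse square root singularity at
the complex travel time of a radial light ray reflected from $r=0$. The
strength of this singularity is an integral of the spectral determinant of a
sextic oscillator.
\end{abstract}

\maketitle

\section{Introduction}

A small body orbiting a black hole is acted on by its own field. Part of this
self-force is an integral of the gradient of the retarded Green's function over
the past history of the body. This was shown for an electric charge by DeWitt
and Brehme~\cite{db}, for a point mass by Mino, Sasaki and Tanaka~\cite{mst}
and Quinn and Wald~\cite{qw}, and for a scalar charge by Quinn~\cite{quinn}.
For the most recent part of the history one can use the Hadamard form
\be
G_{\rm ret}(x,x')=\theta(x,x')\left\{\frac{u(x,x')}{4\pi}\,\delta(\sigma)
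-\frac{v(x,x')}{8\pi}\,\theta(-\sigma)\right\},
\ee
where $\sigma$ is the world function and $\theta(x,x')$ enforces retardation.
Only $v$ enters the integral.

Anderson and Hu~\cite{ah} showed how to obtain $v$ for a massless scalar field
from a WKB expansion of the Euclidean radial modes. With $\gamma$ the angle
between the points, their expansion is
\be
v(x,x')=\sum_{n,j,k\ge0}v_{njk}(r)\,(t-t')^{2n}(\cos\gamma-1)^j(r-r')^k .
\label{series}
\ee
They evaluated it in Schwarzschild spacetime through sixth order in the
separation and left its range of validity open. Casals, Dolan, Ottewill and
Wardell~\cite{cdow} reached about fiftieth order. They estimated the radius of
convergence in $t-t'$ by root and ratio tests, found it to be smaller than the
normal neighborhood, and used Pad\'e approximants to go further. This remains
the working method, most recently for the Regge-Wheeler equation~\cite{ac}. To
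our knowledge neither the radius of convergence nor the large-order form of the
coefficients has been derived.

A candidate for the obstruction to convergence is known from other work. Null
rays that bounce off a black hole singularity produce singularities of
correlation functions at complex times~\cite{fhks,fl}. For asymptotically
anti-de Sitter black holes they have been identified in the large-order
behavior of the operator product expansion~\cite{clpv}, and by WKB methods in
momentum space~\cite{accm,jr,gj}. For Schwarzschild spacetime, Arnaudo and
Withers~\cite{aw} showed that at fixed $\ell$ they are logarithmic and limit
the convergence of the quasinormal mode sum (see also Ref.~\cite{gmv}). These
results do not decide the convergence of Eq.~(\ref{series}). The sum over
$\ell$ creates singularities that no single mode has, such as those due to rays
that circle the hole~\cite{cn}. It can also remove them. In flat space every
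mode is discontinuous at $t-t'=r+r'$, and yet $v=0$.

In this paper we control the sum over $\ell$. Define
\be
r_*=r+2M\log\left(\frac{r}{2M}-1\right),\qquad
T=-2r_*+4\pi iM=R\,e^{i\phi_c}.
\label{T}
\ee
We assume throughout that $r_*>0$, so that $\pi/2<\phi_c<\pi$. This region
contains the photon sphere and everything outside it. We find the leading
behavior of $v_{njk}$ as $n\to\infty$, which is given in Eq.~(\ref{main}). It
shows that for each $j$ and $k$ the sum over $n$ converges when $|t-t'|<R$, and
that $R$ is the exact radius when $j$ is zero or odd.

In Sec.~\ref{sec:coef} each coefficient is split into an integral over angular
momentum and a Plana correction. The correction is bounded in
Sec.~\ref{sec:plana}, and the integral is computed at large order in
Sec.~\ref{sec:int}. The constants that appear are studied in
Sec.~\ref{sec:kappa}. The result is assembled in Sec.~\ref{sec:result} and
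discussed in Sec.~\ref{sec:concl}. Two elementary inequalities are proved in
the appendices.

\section{Euclidean Green's Function and the Expansion Coefficients}
\label{sec:coef}

We set $2M=1$ until Sec.~\ref{sec:result}. The function $z=r+\log(r-1)$ maps
the $r$ plane cut along $(-\infty,1]$ conformally onto the $z$ plane cut along
the half lines $\im z=\pm\pi$, $\re z\le0$. The tips $z=\pm i\pi$ correspond to
$r=0$. The expansion is made about $z_0=r_*>0$. With
\be
\rho=|i\pi-z_0|=R/2,
\ee
the disk $|z-z_0|<\rho$ does not meet the cuts.

Let $\omega$ be the Euclidean frequency and $\lambda=\ell+\frac12$. The radial
modes, multiplied by $r$, obey
\be
\psi''=(\Omega^2+q)\psi,\qquad \Omega^2=\omega^2+\lambda^2w,\qquad
w=\frac{r-1}{r^3},\qquad q=w\left(\frac1r-\frac14\right),
\label{ode}
\ee
where a prime means $d/dz$. Note that $(1/r)'=-w$. Let $S$ and $\tilde S$ be
the solutions with $S=\tilde S'=0$ and $S'=\tilde S=1$ at $z_0$.

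Let $g(z_1,z_2)$ be a Green's function for Eq.~(\ref{ode}) and write
$g=g(z,z)$. The WKB series of $g$ is
\be
g\sim\sum_{l\ge0}g_l,\qquad g_0=\frac1{2\Omega},\qquad
g_l=\omega^{-2l-1}F_l(\beta),\qquad \beta=\frac{\lambda^2}{\omega^2},
\label{wkb}
\ee
where $F_l$ is a finite combination of terms $\beta^p(1+\beta w)^{-l-p-1/2}$.
Reexpanding at fixed $\lambda$ gives
$g\sim\sum_np_n(\lambda^2)\,\omega^{-2n-1}$, with $p_n$ a polynomial.

We start from the result of Ref.~\cite{ah}, in the form given in Sec.~II of
Ref.~\cite{cdow}. The coefficient of $(t-t')^{2n}$ in $v$ is $-2/(2n)!$ times
the coefficient of $\omega^{-2n-1}$ in the large $\omega$ expansion of
\be
\frac1{rr'}\sum_\ell(2\ell+1)P_\ell(\cos\gamma)\,g\big(z(r),z(r')\big).
\label{rule}
\ee
Here one first expands in $\cos\gamma-1$ and $r-r'$, inserts the WKB series,
and drops contact terms, which are polynomial in $\omega$. The sum is then done
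with the Plana formula for half integers. For $n\ge0$ the coefficient of
$\omega^{-2n-1}$ in $\sum_\ell(2\ell+1)\lambda^{2j}g$ is
$c_{nj}=a_{nj}+b_{nj}$, where
\be
a_{nj}=\int_0^\infty\beta^jF_{n+j+1}(\beta)\,d\beta,\qquad
b_{nj}=\int_0^\infty\frac{4y\,(-y^2)^j\,p_n(-y^2)}{e^{2\pi y}+1}\,dy .
\label{ab}
\ee
We call these the integral term and the Plana term. In particular
$v_{n00}=-2c_{n0}/[r^2(2n)!]$. As a check,
$a_{00}=-q/(2w)-(\log w)''/(12w)=-1/24$ and $b_{00}=1/24$, so $v_{000}=0$.

When the points are split radially one has
\be
g(z_0,z)=g\,\tilde S(z)+\tfrac12g'\,S(z)\pm\tfrac12S(z),
\label{split}
\ee
with $g$ and $g'$ evaluated at $z_0$. The last term gives only contact terms.
Thus all the $v_{njk}$ follow from the $c_{nj}$ and their first derivatives
$c'_{nj}$.

Below, $C$ and $\delta$ denote positive constants that may change from line to
line. They may depend on $z_0$ and $j$, but not on $n$, $\omega$ or $\lambda$.

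\section{Estimate of the Plana Term}
\label{sec:plana}

We bound $b_{nj}$ by comparison with an inverse square potential. In
Appendix~\ref{app:w} it is shown that throughout the cut plane
\be
|w|\le1.43\left(|z-i\pi|^{-2}+|z+i\pi|^{-2}\right),
\label{wbound}
\ee
and that $q$ obeys the same bound with another constant. The mean of
$|z\mp i\pi|^{-2}$ over the circle $|z-z_0|=s<\rho$ is $1/(\rho^2-s^2)$.
Cauchy's estimate with $s^2=\rho^2l/(l+2)$ therefore gives
\be
\frac{|w^{(l)}(z_0)|}{l!}\le\frac{1.43\,(l+2)(1+2/l)^{l/2}}{\rho^{l+2}}
\le\frac{3.9\,(l+1)}{\rho^{l+2}},
\ee
where $(1+2/l)^{l/2}$ means $1$ for $l=0$. The last step uses
$(l+2)(1+2/l)^{l/2}/(l+1)\le e$. This holds because the logarithm of the left
side is the mean of $1+\log(1+s)$ over $|s|\le1/(l+1)$. Hence the Taylor
coefficients at $z_0$ of $W=y^2w-q$ are bounded in modulus by those of
\be
\hat W=\frac{K}{(\rho+z_0-z)^2},\qquad K=3.9\,y^2+C .
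\ee

Now $p_n(-y^2)=\Gamma(n+\frac12)U_n(z_0)/(2\sqrt\pi)$, where the $U_n$ are the
heat kernel coefficients of $-d^2/dz^2-W$:
\be
U_0=1,\qquad
U_{n+1}(z)=\int_0^1s^n\,(U_n''+WU_n)\big(z_0+s(z-z_0)\big)\,ds .
\ee
Thus $p_n$ and $p_n'$ are polynomials in $W$ and its derivatives with
nonnegative coefficients, and are bounded in modulus by their values for
$\hat W$. Those values follow from the standard recursion
$p_{n+1}'=\frac14p_n'''+Wp_n'+\frac12W'p_n$ with $p_0=\frac12$. For $n\ge1$ the
result is
\be
\frac{|p_n(-y^2)|}{(2n)!}\le\frac1{2R^{2n}(n!)^2}\prod_{l=0}^{n-1}[\,l(l+1)+K\,]
\le\frac{\cosh(\pi\sqrt K)}{2\pi n\,R^{2n}} .
\ee
We have used $\prod_{l\ge0}[1+K/(l+\frac12)^2]=\cosh(\pi\sqrt K)$ and
$\prod_{l<n}(l+\frac12)^2\le(n!)^2/(\pi n)$. The bound on $p_n'$ has an extra
factor $2n/\rho$. Because $3.9<4$, these bounds can be integrated in
Eq.~(\ref{ab}), and
\be
|b_{nj}|\le C\,\frac{(2n)!}{n\,R^{2n}},\qquad
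|b'_{nj}|\le C\,\frac{(2n)!}{R^{2n}} .
\label{bbound}
\ee

\section{Computation of the Integral Term}
\label{sec:int}

We use the Cauchy-Heine method~\cite{balser}. One covers the $\omega$ plane by
sectors, finds in each a function with asymptotic series
$\sum_na_{nj}\omega^{-2n-1}$, and expresses $a_{nj}$ through the differences
between neighboring functions. The difficulty is that the turning points of
Eq.~(\ref{ode}) move with $\lambda$. We avoid following them by using paths on
which the WKB approximation holds for all $|\lambda|$ at once.

\subsection{WKB approximation on complex paths}

For $0\le\phi\le\pi$ take
\be
\arg\omega=-\phi,\qquad \arg\beta=\phi-\frac\pi2,
\label{rays}
\ee
and define
\be
h=\re[e^{-i\phi}(z-z_0)],\qquad c=-\im\frac1r .
\ee
Consider piecewise smooth paths that start at $z_0$ and stay in the part
$\im z\ge0$ of the cut plane. Call such a path {\em admissible} if $\dot h>0$
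and $\dot c\ge0$ on each closed piece. Call its final point an {\em endpoint
for} $\phi$ if in addition $h>\rho$ there.

On an admissible path the numbers $A=\omega\dot z$ and $B=A(1+\beta w)$ have
$\re A=|\omega|\dot h>0$ and $\re B=\re A+|\beta\omega|\dot c$. Any two numbers
in the right half plane satisfy $\re\sqrt{AB}\ge(\re A\;\re B)^{1/2}$.
Therefore
\be
\re(\Omega\dot z)\ge
\left[|\omega|\dot h\left(|\omega|\dot h+|\lambda^2/\omega|\,\dot c\right)\right]^{1/2}
\ge|\omega|\dot h .
\label{gain}
\ee
Since $|\arg A|\le\pi/2-\delta$ and $|\arg B|<\pi/2$, we also have
\be
|\Omega|^2\ge\delta\left(|\omega|^2+|\lambda^2w|\right),\qquad
\re(\Omega\dot z)\ge\delta\,|\Omega\dot z| ,
\label{uniform}
\ee
where $\delta$ depends only on a lower bound for $\dot h/|\dot z|$. Put
$\Lambda=|\omega|(1+|\beta|)^{1/2}$. For an endpoint $\zeta$ it follows that
\be
\re\int_{z_0}^\zeta\Omega\,dz\ge\max\left(\rho_1|\omega|,\ \delta\Lambda\right)
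\quad\mbox{for some }\rho_1>\rho .
\label{action}
\ee
By Eq.~(\ref{uniform}), small changes of $\arg\omega$, of $\arg\beta$, and of
the path and its tangent multiply $\Omega\dot z$ by a factor close to one,
uniformly in $|\beta|$. So Eqs.~(\ref{uniform}) and (\ref{action}) survive such
changes.

We use the following standard result (Ref.~\cite{olver}, Chap.~6, Sec.~11 and
Chap.~10, Sec.~3). On a path along which $\re\int\Omega\,dz$ increases,
Eq.~(\ref{ode}) has solutions $\Omega^{-1/2}e^{\pm\int\Omega dz}(1+\eta_\pm)$
with
\be
|\eta_\pm|,\ |\eta_\pm'/\Omega|\le e^{\cal V}-1,\qquad
{\cal V}=\int\left|\Omega^{-1/2}(\Omega^{-1/2})''-q/\Omega\right||dz| .
\label{olver}
\ee
The higher order approximations hold with errors bounded in the same way by the
variation of the first omitted term. On a fixed path Eq.~(\ref{uniform}) shows
that $\Omega/\Lambda$, its reciprocal and their derivatives are bounded. These
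expansions in $1/\Lambda$ are therefore uniform in $|\beta|$. When $\cal V$ is
small and $\re\int\Omega\,dz$ is large, Eq.~(\ref{olver}) gives
\be
|S(z)|^{-2}\le C\,|\Omega(z_0)\Omega(z)|\exp\left(-2\,\re\int_{z_0}^z\Omega\,dz\right).
\label{Sbound}
\ee

Let $\zeta_+$ be an endpoint for $\phi$, and let $\zeta_-$ be the complex
conjugate of an endpoint for $\pi-\phi$. By reflection the same estimates hold
between $z_0$ and $\zeta_-$, with $\Omega$ replaced by $-\Omega$. The Green's
function that vanishes at $\zeta_\pm$ satisfies, at $z_0$,
\be
g=\frac1{m(\zeta_+)-m(\zeta_-)},\qquad g'=-1-2m(\zeta_-)\,g,\qquad
m=\frac{\tilde S}{S},\qquad m'=-\frac1{S^2}.
\label{weyl}
\ee
It has the expansion (\ref{wkb}), with remainder $O(\Lambda^{-2N-1})$ after $N$
terms. Hence
\be
G(\omega)=\omega^{2j+2}\int_0^{\infty e^{i(\phi-\pi/2)}}
\beta^j\Big(g-\sum_{l\le j}g_l\Big)d\beta
\ \sim\ \sum_{n\ge0}a_{nj}\,\omega^{-2n-1}.
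\label{G}
\ee
The function $G$ is holomorphic for large $|\omega|$ in a small sector about
$\arg\omega=-\phi$.

A small rotation of the $\beta$ contour does not change $G$. By
Eqs.~(\ref{action}), (\ref{Sbound}) and (\ref{weyl}), a small displacement of
$\zeta_\pm$ changes $G$ by $O(e^{-R_1|\omega|})$ for some $R_1>R$. We call a
change of this size {\em negligible}.

\subsection{Choice of the paths}

Fix angles $\alpha_1$ and $\alpha_2$ with
\be
\frac{\phi_c}3-\frac\pi6<\alpha_1<\frac{\phi_c}2-\frac\pi4,\qquad
\frac{\phi_c}2+\frac\pi4<\alpha_2<\frac{\phi_c}3+\frac\pi2 .
\label{alphas}
\ee
This is possible because $\pi/2<\phi_c<\pi$. For a small fixed $\epsilon$ let
$\zeta_1$ and $\zeta_2$ be the points with $r=\epsilon e^{i\alpha_1}$ and
$r=\epsilon e^{i\alpha_2}$. We shall prove the following statement.

{\em There are two continuous curves of pairs $(\phi,\zeta)$ along which $\phi$
is nondecreasing and $\zeta$ is an endpoint for $\phi$. The first runs from
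$\phi=0$ with $\zeta$ real to $(\phi_c,\zeta_2)$. The second runs from
$(\phi_c,\zeta_1)$ to $\phi=\pi$ with $\zeta$ real.}

The level curves of $c$ in the upper half $r$ plane are circles of diameter
$1/c$, tangent to the real axis at $r=0$. Traverse one counterclockwise. Since
$dz=-d(1/r)/w$, its image in the $z$ plane has tangent angle
\be
\Theta=-\arg w=2\arg r-\arg(1-1/r).
\ee
Both $2\arg r$ and $-\arg(1-1/r)$ have positive derivative, and $\Theta$
increases from $-\pi$ to $2\pi$. On the real $z$ axis $\Theta=0$.

Along a level curve $dh=\cos(\Theta-\phi)\,|dz|$. Let $H_1(c)$, $H_2(c)$ and
$H_3(c)$ be the values of $h$ at its critical points $\Theta=\phi-3\pi/2$,
$\phi-\pi/2$ and $\phi+\pi/2$. The first exists only for $\phi>\pi/2$.
Increasing $c$ at fixed $\re(1/r)$ gives $dz=i\,dc/w$. It follows that
\be
\frac{dH_2}{dc}=\frac1{|w|},\qquad \frac{dH_{1,3}}{dc}=-\frac1{|w|},
\label{H}
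\ee
with $w$ evaluated at the respective points. All three tend to $h(i\pi)$ as
$c\to\infty$. Thus $(h,c)$ are coordinates on each of the regions
\be
\begin{array}{lll}
{\cal U}_\phi: & |\Theta-\phi|<\pi/2, & \quad H_2(c)<h<H_3(c),\\
{\cal U}'_\phi: & |\Theta-\phi+\pi|<\pi/2, & \quad H_2(c)<h<H_1(c).
\end{array}
\ee
We call their common boundary $\Theta=\phi-\pi/2$ the fold. Equation (\ref{H})
has two consequences.

(i) The real axis $c=0$ belongs to ${\cal U}_\phi$ if $\phi<\pi/2$ and to
${\cal U}'_\phi$ if $\phi>\pi/2$. Any point of that region can be moved to the
real axis at fixed $h$ without leaving the region. If $h>0$, the point is
reached by an admissible path. One follows the real axis until $h$ is just
below its final value, and then a straight segment in $(h,c)$.

(ii) Let $\phi>\pi/2$. Any point of ${\cal U}_\phi$, of ${\cal U}'_\phi$ or of
the fold can be reached from any point of the fold with smaller $c$, along a
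path with $\dot h>0$ and $\dot c>0$. One takes a straight segment in the smooth
coordinates $\big(c,\pm\sqrt{h-H_2(c)}\big)$, where the sign distinguishes the
two regions.

To pass $\phi=\pi/2$ we need one more path. For $\phi=0$ we have
$h=\re z-z_0$ and $H_2<0$, while $H_3$ decreases from positive values to
$-z_0$. So the vertical line through $z_0$ stays in ${\cal U}_0$, with $c$
increasing, up to a point where $\Theta=\pi/2$. Let $c_a$ be the value of $c$
there. Continue along the level curve $c=c_a$. For $0<\phi<\pi$ the resulting
path is admissible as long as $\Theta<\phi+\pi/2$.

On this level curve $\re z$ decreases from $z_0$ while $\pi/2<\Theta<3\pi/2$,
and afterwards increases to $0$. Hence the arc $\pi/2<\Theta<3\pi/2$ crosses
the imaginary axis, at a point $z=iY$. In Appendix~\ref{app:Y} it is shown that
\be
Y>\rho .
\label{Y}
\ee
Since $H_3(c_a)$ is the maximum of $h$ on the arc,
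\be
H_3(c_a)\ge Y\sin\phi-z_0\cos\phi .
\ee
The right side equals $Y>\rho$ at $\phi=\pi/2$, and $(\pi Y+z_0^2)/\rho>\rho$
at $\phi=\phi_c$. It is concave in between. Therefore the point with $c=c_a$
and $\Theta$ slightly below $\phi+\pi/2$ is an endpoint for all $\phi$ in an
interval $[\phi_1,\phi_c]$ with $\phi_1<\pi/2$.

Near $r=0$ we have $z-i\pi=-r^2/2+O(r^3)$ and $\Theta=3\arg r-\pi+O(r)$. For
$\phi=\phi_c$ we have $h(i\pi)=\rho$. Equation (\ref{alphas}) then says that,
for small $\epsilon$, $\zeta_1\in{\cal U}'_{\phi_c}$ and
$\zeta_2\in{\cal U}_{\phi_c}$, and that $h>\rho$ at both points.

The first curve is now built as follows. For $0\le\phi\le\phi_1$ keep $\zeta$
far to the right on the real axis. At $\phi_1$ use (i) to move it to the
endpoint on $c=c_a$, and follow that endpoint up to $\phi_c$. For $\phi=\phi_c$
the vertical segment crosses the fold at some $c<c_a$. By (ii), every point of
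${\cal U}_{\phi_c}$ with $c\ge c_a$ and $\rho<h<H_3(c)$ is then an endpoint.
This set is connected and contains $\zeta_2$, so we can move $\zeta$ to
$\zeta_2$ within it. For the second curve use (i) to move $\zeta_1$ to the real
axis, slide it far to the left, and increase $\phi$ to $\pi$. This proves the
statement.

\subsection{A dispersion relation for $a_{nj}$}

Let $\phi$ run from $0$ to $\pi$. Take $\zeta_+$ from the two curves, and
$\zeta_-$ from their mirror images. The data $(\phi,\zeta_+,\zeta_-)$ vary
continuously, except for a jump of $\zeta_+$ at $\phi_c$ and a jump of
$\zeta_-$ at $\pi-\phi_c$. By compactness the region $\im\omega\le0$,
$|\omega|\ge\omega_0$ splits, for large $\omega_0$, into finitely many sectors,
each carrying one function (\ref{G}). Some sectors may have zero opening. The
differences between consecutive functions are negligible except at the two
jumps.

At $\phi=0$ and $\phi=\pi$ the points $\zeta_\pm$ are the same two real points
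in opposite order. For real $\omega$ and real paths, Eq.~(\ref{uniform}) holds
for all $|\arg\beta|\le\pi/2$, so the two $\beta$ contours are equivalent.
Hence the first and last functions satisfy
$G_{\rm last}(-\omega)=-G_{\rm first}(\omega)$.

Integrate $\omega^{2n}G$ counterclockwise over a large semicircle in the lower
half plane. By Eq.~(\ref{G}) the limit is $i\pi a_{nj}$, since all other odd
powers of $\omega$ integrate to zero. Now contract the arc in each sector to
$|\omega|=\omega_0$. The integrals along the two real half axes cancel. The
small arcs give $O(\omega_0^{2n})$, and the negligible differences give
$O[(2n)!\,R_1^{-2n}]$. The two jumps are mirror images under
$\omega\to-\bar\omega$ and make complex conjugate contributions to $a_{nj}$.
Thus
\be
a_{nj}=\frac2\pi\,\im\int_{\omega_0e^{-i\phi_c}}^{\infty e^{-i\phi_c}}
\omega^{2n}J(\omega)\,d\omega+O\!\left[\frac{(2n)!}{R_1^{2n}}\right].
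\label{disp}
\ee
Here $J$ is the jump at $\phi_c$. If $g^{(1)}$ and $g^{(2)}$ are the Green's
functions with $\zeta_+=\zeta_1$ and $\zeta_+=\zeta_2$, Eq.~(\ref{weyl}) gives
\be
J(\omega)=-\int d(\lambda^2)\,\lambda^{2j}g^{(1)}g^{(2)}
\int_{\zeta_1}^{\zeta_2}\frac{dz}{S^2}.
\label{J}
\ee
The same argument applies to $a'_{nj}$, with an extra factor $-2m(\zeta_-)$ in
the integrand of Eq.~(\ref{J}).

\subsection{The contribution from $r=0$}

Set $\phi=\phi_c$ and introduce\footnote{The combination
$\lambda^2/\omega^{1/2}$ is familiar from the corrections to highly damped
quasinormal frequencies~\cite{mvdb}; see Ref.~\cite{hz} for general Kasner
interiors. Here it must be kept to all orders.}
\be
\xi=\omega^{1/2}r,\qquad E=-\lambda^2\omega^{-1/2}.
\ee
By Eq.~(\ref{rays}), $E$ runs along the ray $\arg E=(\pi-\phi_c)/2$, which lies
between $0$ and $\pi/4$. Take the $z$ contour in Eq.~(\ref{J}) inward along
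$\arg r=\alpha_1$, around an arc $|\xi|=\xi_0$, and outward along
$\arg r=\alpha_2$. The constant $\xi_0$ is large and fixed.

We first bound the integrand uniformly in $\omega$. As $r\to0$ the fold tends
to the ray $\arg r=\alpha_0\equiv\phi_c/3+\pi/6$. Both $h$ and $c$ increase
inward along this ray. Apply (ii) to the limiting functions
$-\re(e^{-i\phi_c}r^2)/2$ and $-\im(1/r)$. This gives a compact family of
paths, parametrized by $[0,1]$, from a point of the ray to the points
$e^{i\alpha}$ with $\alpha_1\le\alpha\le\alpha_2$. Scale one of them so that it
ends at a given point $r$ of the contour. For small $\epsilon$ the scaled path
has $\dot h\ge\delta|r|^2$ and $\dot c\ge\delta/|r|$. Precede it by a fixed
admissible path from $z_0$ to the ray, which exists by (ii), and by a segment
of the ray.

Equation (\ref{uniform}) holds on all these paths with a single $\delta$. Near
$r=0$ the quantities $q$, $w''/w$ and $(w'/w)^2$ are $O(|z-i\pi|^{-2})$, so
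${\cal V}\le C/\xi_0^2$ and Eq.~(\ref{Sbound}) applies. On the contour
$|\omega|(h-\rho)\ge\delta|\xi|^2-C$. On the scaled piece, the first bound in
Eq.~(\ref{gain}) exceeds the second by at least
$\delta\min(|E/\xi|,|E\xi|^{1/2})$. Together these give
\be
\re\int_{z_0}^z\Omega\,dz\ge\rho|\omega|+\delta\left(|\xi|^2+|E|^{1/2}\right)-C .
\ee
Also $|g^{(1,2)}|\le C/|\Omega(z_0)|$ and $|m(\zeta_-)|\le C|\Omega(z_0)|$.
Write $\omega^{(1-j)/2}e^{R|\omega|}J$ as an integral over $E$ and $\xi$. Its
integrand is then bounded by a fixed polynomial in $|E|$ and $|\xi|$ times
$e^{-2\delta(|\xi|^2+|E|^{1/2})}$. We may therefore let $|\omega|\to\infty$ at
fixed $E$ and $\xi$.

In this limit $2\omega g^{(1,2)}\to1$ and $-m(\zeta_-)/\omega\to1$. The
equation for $\psi/r$ becomes
\be
-\frac{d}{d\xi}\left(\xi\frac{d\chi}{d\xi}\right)+(\xi^3+E)\chi=0 .
\label{model}
\ee
Let $\chi(\xi,E)$ be the solution that behaves as $\xi^{-1}e^{-\xi^2/2}$ for
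large $\xi$ with $|\arg\xi|<3\pi/4$. On the ray $\arg r=\alpha_0$ we have
$0<\arg\xi<\pi/12$. There Eq.~(\ref{olver}) gives, for fixed $E$ and uniformly
in $\omega$,
\be
S=\frac{e^{\omega(z-z_0)}}{2\omega}\left[1+O(1/|\xi|)\right],
\ee
with the corresponding estimate for $S'$. We have used
$\int(\Omega-\omega)dz=O(|E/\xi|)$. At fixed $\xi$,
$\omega(z-z_0)=\rho|\omega|-\xi^2/2+o(1)$. So $2\omega e^{-\rho|\omega|}S/\xi$
has bounded Cauchy data at a fixed point of the ray, and each of its limits
solves Eq.~(\ref{model}) with the asymptotic form of $\chi$. It therefore tends
to $\chi$. Since $\omega\,dz\to-\xi\,d\xi$,
\be
J=(-1)^{j+1}\omega^{(j-1)/2}e^{-R|\omega|}
\left[\int dE\,E^j\int\frac{d\xi}{\xi\chi^2}+o(1)\right].
\ee
The $\xi$ contour comes from infinity in $-\pi/2<\arg\xi<-\pi/4$ and returns to
infinity in $\pi/4<\arg\xi<\pi/2$.

The functions $\chi_\pm=\chi(\mp i\xi,\pm iE)$ also solve Eq.~(\ref{model}).
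Their asymptotic forms give
\be
\xi\left(\chi\,\partial_\xi\chi_\pm-\chi_\pm\,\partial_\xi\chi\right)=\pm2i,
\qquad\mbox{and hence}\qquad \chi_++\chi_-=\tau(E)\,\chi
\label{stokes}
\ee
for some function $\tau(E)$. Thus $i\chi_-/(2\chi)$ is a primitive of
$1/(\xi\chi^2)$. It vanishes at the start of the contour and tends to
$i\tau/2$ at the end. Define
\be
\kappa_j=\frac12\int E^j\,\tau(E)\,dE,
\label{kappadef}
\ee
the integral being along the ray $\arg E=(\pi-\phi_c)/2$. Then
$J=-i(-1)^j\omega^{(j-1)/2}e^{-\omega T}[\kappa_j+o(1)]$. With $\mu=(j+1)/2$,
Eq.~(\ref{disp}) yields
\be
a_{nj}=-\frac{2(-1)^j}{\pi}\,\frac{\Gamma(2n+\mu)}{R^{2n+\mu}}
\Big\{\kappa_j\cos[(2n+\mu)\phi_c]+o(1)\Big\}.
\label{aasym}
\ee
We have used the fact, shown next, that $\kappa_j$ is real. The result for
$a'_{nj}$ is twice this expression with $\mu$ replaced by $\mu+1$.

\section{Computation of the Constants $\kappa_j$}
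\label{sec:kappa}

Consider the operator $-\partial_\xi\,\xi\,\partial_\xi+\xi^3$ on $\xi>0$,
acting on functions that are regular at the origin. In the variable $\sqrt\xi$
it describes the rotationally symmetric states of a sextic oscillator in two
dimensions. Its eigenvalues $E_l$ are positive, and by Weyl's law $E_l/l^{3/2}$
has a positive limit. Define
\be
Q(E)=\prod_{l\ge0}\left(1+\frac E{E_l}\right).
\label{Q}
\ee

As $\xi\to0$, $\chi=-D(E)\log\xi+\tilde D(E)+O(\xi\log\xi)$, with $D$ and
$\tilde D$ entire. The order of $D$ is at most $2/3$. Indeed, the Volterra
equation for $\chi$ on $\xi\ge|E|^{1/3}$ and Gronwall's inequality on the
remaining interval each contribute a factor $\exp O(|E|^{2/3})$. The zeros of
$D$ are the points $-E_l$, so $D(E)=D(0)Q(E)$. The logarithmic terms in
Eq.~(\ref{stokes}) now give
\be
\tau(E)=\frac{Q(iE)+Q(-iE)}{Q(E)} .
\label{TQ}
\ee

We also need the identity
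\be
Q(iE)+Q(-iE)=2\,Q(E)\,Q(-E).
\label{func}
\ee
Relations of this kind are known from the theory of Stokes multipliers and of
spectral equivalences for the sextic oscillator~\cite{sibuya,suzuki,ddt}. We
include a short proof. Put $D_p=D(i^pE)$ and $\tilde D_p=\tilde D(i^pE)$.
Evaluating the Wronskian in Eq.~(\ref{stokes}) as $\xi\to0$ gives
\be
\frac{\tilde D_{p+1}}{D_{p+1}}-\frac{\tilde D_p}{D_p}+\frac{i\pi}2
=\frac{2i}{D_pD_{p+1}} .
\ee
Summing over $p=0,\dots,3$, we find $(D_0+D_2)(D_1+D_3)=\pi D_0D_1D_2D_3$. By
Eq.~(\ref{Q}), $|D_1|=|D_3|$ only for real $E$, and $|D_0|=|D_2|$ only for
imaginary $E$. Hence $D_1+D_3$ has exactly the zeros of $D_0D_2$. Both have
order less than one, so their ratio is constant. Setting $E=0$ gives
Eq.~(\ref{func}). In particular $\tau(E)=2Q(-E)$.

For $a=|a|e^{i\vartheta}$ we have
\be
\left|\frac{1+ia}{1+a}\right|^2=1-\frac{2|a|(\sin\vartheta+\cos\vartheta)}{|1+a|^2}.
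\ee
Keep only the factors in Eq.~(\ref{Q}) with $|E|\le E_l\le2|E|$. This shows
that $|Q(iE)/Q(E)|\le Ce^{-\delta|E|^{2/3}}$ in closed subsectors of
$-\pi/4<\arg E<3\pi/4$. The mirror statement holds for $Q(-iE)/Q(E)$. So the
contour in Eq.~(\ref{kappadef}) can be rotated to the real axis:
\be
\kappa_j=\int_0^\infty E^j\,Q(-E)\,dE .
\label{kappa}
\ee

The integrand oscillates, and we must show that the integral does not vanish.
Rotate the two terms of Eq.~(\ref{TQ}) to the positive and negative imaginary
axes respectively. For $s>0$ let
\be
\vartheta(s)=\arg Q(is)=\sum_l\arctan(s/E_l),
\ee
which increases from $0$ to $\infty$. Equation (\ref{func}) gives
$Q(-s)/Q(is)=e^{-i\vartheta}\cos\vartheta/Q(s)$, so
\be
\kappa_j=\re\left[i^{\,j+1}\int_0^\infty
\frac{s^j\,e^{-i\vartheta}\cos\vartheta}{Q(s)}\,ds\right].
\ee
For odd $j$ this is $(-1)^{(j+1)/2}\int s^j\cos^2\vartheta\,ds/Q$, which is not
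zero. For $j=0$,
\be
\kappa_0=\frac12\int_0^\infty\frac{\sin2\vartheta}{Q\,\vartheta_s}\,d\vartheta,
\qquad \vartheta_s=\frac{d\vartheta}{ds}=\sum_l\frac{E_l}{E_l^2+s^2}.
\ee
This is positive if $Q\vartheta_s$ is strictly increasing, since each positive
half period of $\sin2\vartheta$ then outweighs the negative one that follows.

Put $a_l=s/E_l$ and $A=\sum a_l$. The terms of order $E^2$ in Eq.~(\ref{func})
give the sum rule $\sum a_l^2=A^2/3$. The Cauchy-Schwarz inequality then gives
\be
s\frac{d\log Q}{ds}=\sum_l\frac{a_l}{1+a_l}\ge\frac{A^2}{A+A^2/3}=\frac{3A}{3+A}.
\ee
On the other hand, $-s\,d\log\vartheta_s/ds$ is a weighted mean of the numbers
$2a_l^2/(1+a_l^2)$. Each of these is less than $2A^2/(3+A^2)$, because
$a_l^2<A^2/3$. Therefore
\be
s\frac{d\log(Q\vartheta_s)}{ds}>\frac{3A}{3+A}-\frac{2A^2}{3+A^2}
=\frac{A\,(A-3)^2}{(3+A)(3+A^2)}\ge0 ,
\ee
and $\kappa_0>0$.

\section{Large-Order Form of $v(x,x')$}
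\label{sec:result}

Since $\Gamma(2n+\mu)\sim(2n)!\,(2n)^{\mu-1}$ and $\mu\ge\frac12$,
Eq.~(\ref{bbound}) shows that the Plana term can be absorbed into the $o(1)$ in
Eq.~(\ref{aasym}). That equation therefore holds for $c_{nj}$, and its
counterpart holds for $c'_{nj}$.

Now return to Eqs.~(\ref{rule}) and (\ref{split}). The coefficient of
$(\cos\gamma-1)^j$ in $P_\ell$ is a polynomial in $\lambda^2$ with leading term
$\lambda^{2j}/[2^j(j!)^2]$. The coefficients of $(z-z_0)^k$ in $\tilde S$ and
$S$ are polynomials in $\omega^2$ and $\lambda^2$, of total degree at most
$k/2$ and $(k-1)/2$. By Eq.~(\ref{aasym}), a factor $\omega^2$ raises the power
of $n$ by two, replacing $g$ by $g'$ raises it by one, and a factor $\lambda^2$
raises it by one half. The leading contribution at order $(z-z_0)^k$ thus comes
from $\omega^kg/k!$ for even $k$ and from $\omega^{k-1}g'/(2\,k!)$ for odd $k$.
Finally, $z-z_0=-(r-r')/f+\cdots$ with $f=1-2M/r$.

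Restoring $M$, we obtain the main result. {\em Let $r_*>0$, fix $j,k\ge0$, and
put $\nu=k+(j+1)/2$. Then as $n\to\infty$}
\be
v_{njk}=\frac{4\,(-1)^{j+k}\,(2M)^{(j+1)/2}}{\pi r^2\,2^j(j!)^2\,k!\,f^k}\;
\frac{(2n)^{\nu-1}}{R^{2n+\nu}}\,
\Big\{\kappa_j\cos[(2n+\nu)\phi_c]+o(1)\Big\}.
\label{main}
\ee
{\em Here $R$ and $\phi_c$ are given by Eq.~(\ref{T}), and the pure numbers
$\kappa_j$ by Eq.~(\ref{kappa}). One has $\kappa_0>0$, and $\kappa_j\ne0$ for
odd $j$.}

The cosine cannot tend to zero. That would require $e^{4i\phi_c}=1$, which is
impossible for $\pi/2<\phi_c<\pi$. Hence the radius of convergence of
$\sum_nv_{njk}(t-t')^{2n}$ is at least
\be
R=2\left\{\left[r+2M\log\left(\frac r{2M}-1\right)\right]^2+4\pi^2M^2\right\}^{1/2}
\label{radius}
\ee
for all $j$ and $k$, and it equals $R$ when $j$ is zero or odd. In particular,
the full series (\ref{series}) cannot converge absolutely at any point with
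$|t-t'|>R$.

Equation (\ref{main}) also gives the type of the singularity. Take $r'=r$ and
$\gamma=0$, and let $t-t'$ approach $T$ along a radius of the disk. Since
$\sum n^{-1/2}s^n\sim[\pi/(1-s)]^{1/2}$ as $s\to1^-$, and $\bar T^2\ne T^2$,
\be
v\sim\frac{2\kappa_0}{r^2}\left(\frac{M}{\pi T}\right)^{1/2}
\left[1-\frac{(t-t')^2}{T^2}\right]^{-1/2}.
\ee
There are corresponding singularities at $-T$ and $\pm\bar T$.

\section{Conclusions}
\label{sec:concl}

For $r_*>0$ we have found the large-order form of the Hadamard-WKB coefficients
in Schwarzschild spacetime, and with it the exact radius of convergence in
time. The sum over $\ell$ creates no singularity closer than that of the
bouncing ray, and it does not cancel that singularity. It strengthens the
logarithm of a single mode~\cite{aw} to an inverse square root. The modes
responsible have $\ell$ of order $|M\omega|^{1/4}$.

Equation (\ref{radius}) gives $R\approx12.97M$, $19.39M$ and $28.47M$ at
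$r=3M$, $6M$ and $10M$. For a particle held at $r=6M$, light first returns
after circling the hole at $t-t'\approx37.50M$~\cite{ac}. The series for $v$
and for its radial derivative therefore cover only about half of that interval,
however many terms are kept. This accounts for the gap between the circle of
convergence and the normal neighborhood observed for static points in
Ref.~\cite{cdow}. Inside the circle, the error made by stopping at $n=N$ is
$O[N^{\nu-1}(|t-t'|/R)^{2N}]$. The position and exponent of the singularity
could also be built into a resummation.

Some questions remain open. The proof does not cover the layer $r_*\le0$ next
to the horizon, where the choice (\ref{alphas}) is not available. We have not
shown that $\kappa_j\neq0$ for even $j>0$, and we have not estimated the rate
at which the $o(1)$ term in Eq.~(\ref{main}) vanishes. Our estimates hold at
fixed $j$ and $k$. Along the worldline of a moving particle the three
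separations are linked, and the radius of convergence of the resulting single
series would require estimates that are uniform in all three indices.

\appendix

\section{Bound on the Potential}
\label{app:w}

By symmetry it suffices to consider $\im r>0$. Put $d_1=|z-i\pi|$,
$d_2=|z+i\pi|$ and $B=|w|\,d_1^{3/2}d_2^{1/2}$. The function $B$ is
subharmonic. It is bounded and continuous up to the real axis, with finite
limits at $r=0$, $1$ and $\infty$. So $B\le5/2$ everywhere if this holds for
real $r$. There are three cases.

For $1<r\le2$ we have $B=(r-1)(z^2+\pi^2)/r^3$ and
$|z|\le\max(r,|\log(r-1)|)$. Thus $B\le\max(1/2,4/e^2)+4\pi^2/27<2.1$.

For $r\ge2$ we have $0\le\log(r-1)\le0.3\,r$. With $s=1/r\le1/2$,
\be
B\le(1-s)(1.69+\pi^2s^2)=1.69+s\left[\pi^2s(1-s)-1.69\right]<2.1 .
\ee

For $r<1$ put $s=1-r$. Then $|w|=s/|s-1|^3$, $d_1=s-1-\log s$ and
$d_2\le d_1+2\pi$. If $s>1$, the inequality $\log s\ge2(s-1)/(s+1)$ gives
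$d_1\le(s-1)^2/(s+1)$. If $s<1$, the inequality $-\log s\le(1-s)/\sqrt s$ gives
$d_1\le(1-s)^2/(s+\sqrt s)$. In both cases $|w|d_1^2\le1$ and
$|w|d_1^{3/2}\le1/2$, so $B\le1+\sqrt{\pi/2}<2.3$.

The weighted inequality of the arithmetic and geometric means gives
\be
d_1^{-3/2}d_2^{-1/2}\le\frac{3^{3/4}}4\left(d_1^{-2}+d_2^{-2}\right).
\ee
Since $\frac58\,3^{3/4}<1.43$, Eq.~(\ref{wbound}) follows. The bound on $q$
holds because $|q|d_1^2$ also has finite limits at $r=0$, $1$ and $\infty$.

\section{Proof that $Y>\rho$}
\label{app:Y}

Let $L=1/c$ be the diameter of a level circle. On it $p\equiv\re r\le L/2$ and
$|r|\le L$. Since $2(L-p)\ge L$,
\be
e^{2(L-p)}\ge1-2p+2L+\frac{L^2}2+\frac{L^3}6\ge1-2p+L^2\ge|r-1|^2 .
\ee
Thus $\re z\le L$ on the circle. In particular $z_0\le1/c_a$.

Next write a point with $z=iY$ as $r=-a+ib$ with $b>0$, so that
$b^2=e^{2a}-(1+a)^2$. If $a\le0$, then $b\le|a|$, so $\arg r\le\pi/4$ and
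$\Theta<\pi/2$. The point in Eq.~(\ref{Y}) therefore has $a>0$, and then
$s\equiv a/b\le1$. Regard $Y$ and $L=b+a^2/b$ as functions of $a>0$. From
$dr=i(1-1/r)\,dY$ one finds
\be
\frac{dY}{da}=L,\qquad \frac{db}{da}=L+s,\qquad
\frac{dL}{da}=b(1-s^4)+3s-s^3 .
\ee
Also $Y=b+\arg(r-1)>b+\pi/2+\arctan s$. For $s\le1/2$ we have
$3s-s^3<\pi/2$. For $1/2\le s\le1$ we have $3s-s^3\le2<\pi/2+\arctan(1/2)$.
Hence $Y>dL/da$, and $Y^2-L^2$ is strictly increasing. Its limit as $a\to0$ is
$\pi^2$. At $c=c_a$ this gives $Y^2>\pi^2+L^2\ge\pi^2+z_0^2=\rho^2$.

\end{document}
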